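\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=3.3cm]{geometry}

\title{Coloring graphs with an excluded minor:\\ Hadwiger's conjecture or NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\par\noindent\textsc{Proof.} }{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger's conjecture asserts that graphs with no $K_t$ minor are
$(t-1)$-colorable. It has been open whether the $(t-1)$-colorability of such
graphs can at least be decided in polynomial time. We prove that, unless
$\mathrm{P}=\mathrm{NP}$, it can if and only if the conjecture is true for $t$.
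More generally, fix $k\ge3$, a lower bound on the girth, and a set of 4-connected
non-planar excluded minors. If one graph of the resulting class is not
$k$-colorable, then $k$-colorability is NP-complete on the class. The same holds
for graphs with no subdivision of $K_t$, where $t\ge5$. We also show that, for
large $t$, the $(t-1)$-colorability of graphs with no odd $K_t$ minor is
NP-complete.
\end{abstract}

\section{Introduction}

A graph $H$ is a \emph{minor} of a graph $G$ if it can be obtained from a subgraph
of $G$ by contracting edges. For a set $\mathcal H$ of graphs, $G$ is
\emph{$\mathcal H$-minor-free} if no member of $\mathcal H$ is a minor of $G$. Let
$h(t)$ be the largest chromatic number of a $K_t$-minor-free graph. The clique
$K_{t-1}$ shows that $h(t)\ge t-1$, and Hadwiger~\cite{Had} conjectured that
equality holds.

We consider the problem of deciding, for fixed $k$, whether a graph from a given
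class is $k$-colorable. We call it \emph{trivial} if the answer is always yes. It
is polynomial if $k\le2$. It is also polynomial if the class excludes a planar
minor, since the treewidth is then bounded~\cite{RS}. For $K_t$-minor-free graphs,
we may thus assume that $k\ge3$ and $t\ge5$.

\paragraph{Bounds on $h(t)$.}
The equality $h(5)=4$ follows from the Four Color Theorem~\cite{AH} and the work
of Wagner~\cite{Wag}. Robertson, Seymour, and Thomas~\cite{RST} proved that
$h(6)=5$. Delcourt and Postle~\cite{DP} obtained $h(t)=O(t\log\log t)$; see
\cite{LL,Lin} for recent improvements. Our proofs use no information on $h(t)$.

\paragraph{Hardness.}
The 3-colorability of planar graphs is NP-complete~\cite{GJS}. Adding $k-3$
universal vertices shows that $k$-colorability is NP-complete on $K_t$-minor-free
graphs when $3\le k\le t-2$. This argument fails for $k\ge t-1$, because a planar
graph with $t-5$ extra vertices is always $(t-1)$-colorable. The hardness result
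closest to ours is due to Dvo\v{r}\'ak and Thomas~\cite{DT}. For each $k\ge5$, they
found a graph $H$, which becomes planar after deleting $k-4$ vertices, such that
$k$-colorability is NP-complete on $(k-2)$-connected $H$-minor-free graphs. This
shows that small cuts can carry hardness, but the excluded minor is chosen to suit
the reduction.

\paragraph{Algorithms.}
Kawarabayashi and Reed~\cite{KR} gave a polynomial algorithm that returns a
$(t-1)$-coloring of its input, a $K_t$ minor, or a counterexample to Hadwiger's
conjecture. In the last case, it does not tell whether the input is colorable.
For $k\ge t$, Dvo\v{r}\'ak and Thomas~\cite{DT} decide $k$-colorability in
polynomial time on those $K_t$-minor-free graphs that are $(t-1)$-connected.

\paragraph{Odd minors and subdivisions.}
Two strengthenings of the conjecture are known to fail. Gerards and Seymour
proposed to exclude $K_t$ only as an odd minor. K\"uhn, Sauermann, Steiner, and
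Wigderson~\cite{KSSW} proved that, for every $\varepsilon>0$ and every large $t$,
some graph with no odd $K_t$ minor has chromatic number at least
$(\frac32-\varepsilon)t$. Haj\'os proposed to exclude only the subdivisions of
$K_t$, and Catlin~\cite{Cat} found counterexamples for all $t\ge7$.

\medskip
Table~\ref{tab} gives the situation for $K_t$-minor-free graphs.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$k\le2$ & $3\le k\le t-2$ & $t-1\le k<h(t)$ & $k\ge h(t)$\\ \hline
polynomial & NP-complete & ? & trivial\\ \hline
\end{tabular}
\caption{What was known about the $k$-colorability of $K_t$-minor-free graphs for
$t\ge5$. The third range is empty exactly when Hadwiger's conjecture holds for $t$.}
\label{tab}
\end{center}
\end{table}

A polynomial algorithm for the third range would be a weak form of the conjecture,
and one could hope to find it even if counterexamples exist. Dvo\v{r}\'ak and
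Kawarabayashi~\cite{DK} record the first item below as unsolved.

\begin{question}\label{q}{\ }
\begin{enumerate}
\item Is the $(t-1)$-colorability of $K_t$-minor-free graphs decidable in
polynomial time?
\item What about their $k$-colorability for $k\ge t$?
\item What if $K_t$ is excluded only as an odd minor, or only as a subdivision?
\end{enumerate}
\end{question}

We show that a single non-colorable graph already makes the problem hard.

\begin{theorem}\label{main}
Fix integers $k,g\ge3$ and a set $\mathcal H$ of 4-connected non-planar graphs.
Let $\mathcal C$ be the class of $\mathcal H$-minor-free graphs of girth at least
$g$. If some graph of $\mathcal C$ is not $k$-colorable, then $k$-colorability is
NP-complete on $\mathcal C$.
\end{theorem}

With the remarks above, this gives a dichotomy between polynomial and NP-complete
for every number of colors and every set of 4-connected excluded minors.

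\begin{corollary}\label{cor}{\ }
\begin{enumerate}
\item For $t\ge5$ and $k\ge3$, the $k$-colorability of $K_t$-minor-free graphs is
NP-complete if $k<h(t)$ and trivial otherwise.
\item If Hadwiger's conjecture fails for some $t_0$, then the
$(t-1)$-colorability of $K_t$-minor-free graphs is NP-complete for every $t\ge t_0$.
\item For $3\le k\le\lfloor t/2\rfloor$, the $k$-colorability of triangle-free
$K_t$-minor-free graphs is NP-complete.
\item Let $s\ge4$ and let $n$ be large in terms of $s$. The $k$-colorability of
$K_{s,n}$-minor-free graphs is NP-complete if $3\le k\le s+n-2$ and trivial if
$k\ge s+n-1$.
\end{enumerate}
\end{corollary}

Hence, if $\mathrm{P}\ne\mathrm{NP}$, the algorithm of Question~\ref{q}.1 exists
exactly for those $t$ for which Hadwiger's conjecture is true. We do not determine
these values of $t$. The connectivity in Theorem~\ref{main} cannot be lowered:

\begin{claim}\label{k33}
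The 4-colorability of $K_{3,3}$-minor-free graphs is polynomial but not trivial.
\end{claim}

For Question~\ref{q}.3, the known counterexamples give unconditional answers.

\begin{theorem}\label{odd}
Fix $t\ge5$ and $k\ge3$. If some graph with no odd $K_{t-3}$ minor is not
$k$-colorable, then $k$-colorability is NP-complete on graphs with no odd $K_t$
minor. In particular, for every $\varepsilon>0$ and every large $t$, the problem is
NP-complete whenever $3\le k\le(\frac32-\varepsilon)t$.
\end{theorem}

\begin{theorem}\label{top}
Fix $t\ge5$ and $k,g\ge3$. On graphs of girth at least $g$ with no subdivision of
$K_t$, $k$-colorability is trivial or NP-complete. In particular, for $t\ge7$, the
$(t-1)$-colorability of graphs with no subdivision of $K_t$ is NP-complete.
\end{theorem}

The method comes from Montassier and Ochem~\cite{MO}. They proved that each
near-coloring problem with two colors, other than proper 2-coloring, is trivial or
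NP-complete on planar graphs of given girth. They take a non-colorable graph that
is minimal for a suitable order, use minimality to find a small configuration in
it, and open this configuration to get a gadget. Earlier results of this kind
include \cite{KST,Koc,EMOP}. In our setting, opening one edge only gives an equality
gadget, and this is not enough: equalities and inequalities on the edges of a
planar graph can be tested in polynomial time when $k\ge4$. We open two edges of a
triangle instead. The resulting gadget expresses a disjunction, and it can be glued
on a planar graph without creating an excluded minor.

\medskip
Section~\ref{sw} builds this gadget and Section~\ref{net} encodes satisfiability
with it. Theorem~\ref{main} and its corollary are proved in Section~\ref{min},
Theorems~\ref{odd} and~\ref{top} in Sections~\ref{sodd} and~\ref{stop}, and
Claim~\ref{k33} in Section~\ref{sk33}. All our problems are in NP, so only hardness
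needs a proof.

\paragraph{Notations.}
Graphs are finite and simple. A \emph{$k$-obstruction} is a non-$k$-colorable graph
whose proper subgraphs are all $k$-colorable. Every non-$k$-colorable graph
contains one, and a $k$-obstruction has minimum degree at least $k$. We write
$F+xy$ for $F$ with the edge $xy$ added if it is absent. An \emph{$H$-model} in $G$
is a family of disjoint connected vertex sets, the \emph{branch sets}, indexed by
$V(H)$, such that adjacent vertices of $H$ correspond to sets joined by an edge. It
exists if and only if $H$ is a minor of $G$. To \emph{glue} a graph $A$ on a clique
$Q$ of a graph $B$ is to take a new copy of $A$ and to identify one of its cliques
with $Q$. The \emph{interior} of the copy is $V(A)\setminus Q$.

\section{A switch from a non-$k$-colorable graph}
\label{sw}

We start with the observation behind the construction of Haj\'os~\cite{Haj}. If
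$uv$ is an edge of a $k$-obstruction $F$, then $F-uv$ has a $k$-coloring, and every
such coloring gives $u$ and $v$ the same color. By permuting the colors, we can
choose this common color freely.

Now let $xzy$ be a path in $F$. The \emph{switch} $S$ is the graph obtained from
$F+xy$ by deleting the edges $zx$ and $zy$.

\begin{lemma}\label{switch}
A map $c:\{x,y,z\}\to\{1,\ldots,k\}$ extends to a $k$-coloring of $S$ if and only if
$c(x)\ne c(y)$ and $c(z)\in\{c(x),c(y)\}$.
\end{lemma}

\begin{proof}
A $k$-coloring $c$ of $S$ satisfies $c(x)\ne c(y)$, since $xy$ is an edge. If $c(z)$
differed from both $c(x)$ and $c(y)$, then $c$ would be a $k$-coloring of $F$.

Conversely, take a $k$-coloring of $F-zx$. It gives $z$ and $x$ the same color, and
it gives $y$ another color because the edge $zy$ is present. So it is a coloring of
$S$. In the same way, $F-zy$ provides a coloring of $S$ in which $z$ agrees with
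$y$. Permuting the colors in these two colorings yields every required map.
\end{proof}

Adding the edge $xy$ could create an excluded minor. The next lemma shows that $F$
can be chosen so that this edge is already there. Its proof is Dirac's argument on
neighborhoods in contraction-critical graphs~\cite{Dir}.

\begin{lemma}\label{tri}
Let $k\ge2$. If some $\mathcal H$-minor-free graph is not $k$-colorable, then some
$\mathcal H$-minor-free $k$-obstruction contains a triangle.
\end{lemma}

\begin{proof}
Among the non-$k$-colorable $\mathcal H$-minor-free graphs, choose $F$ with
$|V(F)|+|E(F)|$ minimum. Every proper minor of $F$ is $k$-colorable, so $F$ is a
$k$-obstruction. Suppose that a vertex $v$ lies in no triangle. Contract all the
edges incident with $v$ into a vertex $v^*$, and $k$-color the resulting proper
minor. The neighbors of $v$ are pairwise non-adjacent, so they can all take the
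color of $v^*$. Giving any other color to $v$ completes a $k$-coloring of $F$, a
contradiction.
\end{proof}

\section{A planar network of switches}
\label{net}

A \emph{network} is a planar graph $P$ whose edges are \emph{solid} or
\emph{dashed}, together with a list of \emph{triples} $(z;x,y)$. Each triple spans
a triangle of $P$ in which $xy$ is solid and $zx$, $zy$ are dashed. A coloring $c$
of $V(P)$ is \emph{valid} if the ends of every solid edge get distinct colors and
$c(z)\in\{c(x),c(y)\}$ for every triple $(z;x,y)$. No other condition is imposed on
the dashed edges.

We use the following version of satisfiability, which is NP-complete by
Dahlhaus \emph{et al.}~\cite{DJPSY}. The formula $\varphi$ is in conjunctive normal
form and its variable-clause incidence graph is planar. Each clause has two or
three literals, on distinct variables. Each variable occurs three times, twice with
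one sign and once with the other. After renaming, each variable occurs twice
positively and once negatively.

We construct a network $P_\varphi$ from the pieces in Figure~\ref{fig}.

\begin{itemize}
\item Each variable gets five vertices $u_1,\ldots,u_5$, the triples
$(u_2;u_1,u_5)$ and $(u_5;u_3,u_4)$ with their edges, and the solid edge $u_2u_3$.
These edges form the 5-cycle $u_1\ldots u_5$ and two non-crossing chords. We assign
the pair $\{u_1,u_2\}$ to the negative occurrence of the variable, and the pairs
$\{u_2,u_4\}$ and $\{u_4,u_5\}$ to its two positive occurrences.

\item Consider a clause with $\ell\in\{2,3\}$ literals, and let $\{a_i,b_i\}$ be the
pair assigned to its $i$-th literal. The clause gets new vertices
$w_1,\ldots,w_{\ell+1}$ and the solid edge $w_{\ell+1}w_1$. For $1\le i\le\ell$, we
add the triple $(w_i;a_i,w_{i+1})$ with its edges, and the solid edge $w_ib_i$.
\end{itemize}

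\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt},
                    d/.style={dashed,->,>=stealth}]
\begin{scope}[yshift=0.4cm]
\fill[gray!20] (90:1.3)--(18:1.3)--(162:1.3)--cycle;
\fill[gray!20] (162:1.3)--(-54:1.3)--(-126:1.3)--cycle;
\node[v,label=above:$u_1$] (u1) at (90:1.3) {};
\node[v,label=right:$u_2$] (u2) at (18:1.3) {};
\node[v,label=below:$u_3$] (u3) at (-54:1.3) {};
\node[v,label=below:$u_4$] (u4) at (-126:1.3) {};
\node[v,label=left:$u_5$] (u5) at (162:1.3) {};
\draw[thick] (u1)--(u5) (u2)--(u3) (u3)--(u4);
\draw[d] (u2)--(u1); \draw[d] (u2)--(u5);
\draw[d] (u5)--(u3); \draw[d] (u5)--(u4);
\end{scope}
\begin{scope}[xshift=3.5cm]
\foreach \i in {1,2,3}
  \fill[gray!20] (2*\i-2,0)--(2*\i-0.5,1.4)--(2*\i,0)--cycle;
\foreach \i in {1,2,3,4}
  \node[v,label=below:$w_{\i}$] (w\i) at (2*\i-2,0) {};
\foreach \i/\j in {1/2,2/3,3/4}{
  \node[v,label=above:$b_{\i}$] (b\i) at (2*\i-1.5,1.4) {};
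  \node[v,label=above:$a_{\i}$] (a\i) at (2*\i-0.5,1.4) {};
  \draw[thick] (w\i)--(b\i) (a\i)--(w\j);
  \draw[d] (w\i)--(a\i); \draw[d] (w\i)--(w\j);}
\draw[thick] (w1) to[bend right=30] (w4);
\end{scope}
\end{tikzpicture}
\caption{A variable and a clause with three literals. The triples are shaded. Each
vertex with outgoing arrows must copy the color of one of their two heads.}
\label{fig}
\end{center}
\end{figure}

Let us check that this can be done in the plane. Start from a plane drawing of the
incidence graph. Replace each variable by its 5-cycle, with the chords inside, and
each clause by its cycle $w_1\ldots w_{\ell+1}$. Number the literals of each clause
in their cyclic order around it. The three pairs of a variable are the ends of the
edge-disjoint arcs $u_1u_2$, $u_2u_3u_4$, and $u_4u_5$. By reflecting the 5-cycle if
needed, we make these arcs appear in the cyclic order of the three occurrences.
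Each edge of the incidence graph can then be thickened into a band that joins the
arc of a literal to the corresponding edge $w_iw_{i+1}$. We name the two vertices
of the pair so that the sides of this band are $w_ib_i$ and $w_{i+1}a_i$, and we
draw $w_ia_i$ as its diagonal. Thus $P_\varphi$ is planar, and it is built in
polynomial time.

\begin{lemma}\label{sat}{\ }
\begin{enumerate}
\item If $P_\varphi$ has a valid coloring, with any number of colors, then $\varphi$
is satisfiable.
\item If $\varphi$ is satisfiable, then $P_\varphi$ has a valid coloring with four
colors.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Let $c$ be valid. Set a variable to true if $c(u_2)=c(u_1)$, and to false
otherwise. In the second case $c(u_2)=c(u_5)$. The solid edge $u_2u_3$ then gives
$c(u_5)\ne c(u_3)$, and so $c(u_5)=c(u_4)$. In both cases, the pair of every false
literal is monochromatic.

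Suppose that all the literals of a clause are false. For every $i$, we have
$c(w_i)\ne c(b_i)=c(a_i)$, and hence $c(w_i)=c(w_{i+1})$. It follows that
$c(w_1)=c(w_{\ell+1})$, although $w_{\ell+1}w_1$ is solid. So every clause is
satisfied.

\item Fix a satisfying assignment. We partition $V(P_\varphi)$ into \emph{groups}.
The vertices of a variable are split as follows:
\[
\begin{array}{ll}
\{u_1,u_2\},\ \{u_3,u_5\},\ \{u_4\} & \text{if the variable is true,}\\
\{u_1\},\ \{u_3\},\ \{u_2,u_4,u_5\} & \text{if the variable is false.}
\end{array}
\]
The pair of a true literal meets two different groups. In each clause, choose a
true literal, say the $j$-th one. Add $w_1,\ldots,w_j$ to the group of $a_j$, and let
$\{w_{j+1},\ldots,w_{\ell+1}\}$ be a new group. By construction, every group is
connected by dashed edges and meets the 5-cycle of at most one variable. Moreover,
in every triple $(z;x,y)$, the vertex $z$ is in the group of $x$ or in that of $y$.

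We claim that no solid edge lies inside a group. For the edges $u_1u_5$, $u_2u_3$,
and $u_3u_4$, this can be read off the display. Now consider a clause.
\begin{itemize}
\item The edge $w_{\ell+1}w_1$, the edges $w_ib_i$ with $i>j$, and the edges
$w_{i+1}a_i$ with $i\ge j$ have exactly one end in the new group.
\item The edge $w_jb_j$ joins the groups of $a_j$ and $b_j$. They are distinct
because the $j$-th literal is true.
\item For $i<j$, the edges $w_ib_i$ and $w_{i+1}a_i$ join the group of $a_j$ to a
vertex of another variable.
\end{itemize}
This proves the claim. Contracting every group yields a planar graph, which is
4-colorable~\cite{AH}. Give each vertex the color of its group. The resulting
coloring is valid.
\end{enumerate}
\end{proof}

Let $F$ be a $k$-obstruction with a path $xzy$. We define $G_\varphi(F)$ by gluing a
copy of $F+xy$ on every triple $(z;x,y)$ of $P_\varphi$, respecting the names of the
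three vertices, and then deleting all the dashed edges. Every triple now carries a
switch. By Lemma~\ref{switch}, a map from $V(P_\varphi)$ to $\{1,\ldots,k\}$ extends
to a $k$-coloring of $G_\varphi(F)$ exactly when it is valid. So Lemma~\ref{sat}
gives:

\begin{lemma}\label{red}
For $k\ge4$, the graph $G_\varphi(F)$ is $k$-colorable if and only if $\varphi$ is
satisfiable.
\end{lemma}

\section{NP-completeness for excluded minors}
\label{min}

We need a standard property of clique-sums. We prove it in a form that also serves
for odd minors.

\begin{lemma}\label{glue}
Let $G$ be obtained from a graph $B$ by gluing graphs $A_1,\ldots,A_m$ on cliques
$Q_1,\ldots,Q_m$ of $B$, each of size at most 3. Let $H$ be 4-connected and consider
an $H$-model in $G$. Then one of the following holds:
\begin{itemize}
\item $H$ is a minor of $B$.
\item For some $i$, $H$ is a minor of $A_i$, and all but at most three branch sets
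lie in the interior of $A_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that no branch set lies in the interior of any $A_i$. Then every
branch set meets $B$, and every branch set that meets $A_i$ also meets $Q_i$.
Intersect the branch sets with $V(B)$. They remain connected, since a path through
the interior of $A_i$ can be replaced by an edge of $Q_i$. Two of them that were
joined by an edge of $A_i$ both meet $Q_i$, so they are still adjacent. We obtain an
$H$-model in $B$.

Suppose now that some branch set lies in the interior of $A_i$. At most three branch
sets meet $Q_i$, and $H$ stays connected when three vertices are deleted. As $Q_i$
separates the interior of $A_i$ from the rest of $G$, all the branch sets that avoid
$Q_i$ lie in this interior. Intersecting the branch sets with $V(A_i)$ and using the
edges of $Q_i$ as above gives an $H$-model in $A_i$.
\end{proof}

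We can now prove Theorem~\ref{main}. Assume that $\mathcal C$ contains a
non-$k$-colorable graph.

\medskip\noindent
Proof of the case $g=3$.\\
All planar graphs are $\mathcal H$-minor-free, so the case $k=3$ follows
from~\cite{GJS}. Let $k\ge4$. By Lemma~\ref{tri}, there is an
$\mathcal H$-minor-free $k$-obstruction $F$ with a triangle $xyz$. This graph is
fixed, so $G_\varphi(F)$ is computed from $\varphi$ in polynomial time. Since
$F+xy=F$, it is a subgraph of a graph obtained by gluing copies of $F$ on triangles
of the planar graph $P_\varphi$. By Lemma~\ref{glue}, it is $\mathcal H$-minor-free.
Lemma~\ref{red} completes the reduction.\hfill$\Box$

\medskip\noindent
Proof of the case $g\ge4$.\\
We reduce from the case $g=3$. The class $\mathcal C$ is closed under subgraphs, so
it contains a $k$-obstruction $F_0$. Choose an edge $uv$ of $F_0$. Given an
$\mathcal H$-minor-free graph $G$, we obtain $G'$ by treating every edge $ab$ of $G$
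as follows: delete $ab$, take a copy of $F_0-uv$, identify $u$ with $a$, and add the
edge $vb$. The copy forces $v$ to have the color of $a$ and imposes nothing else on
these two vertices. Hence $G'$ is $k$-colorable if and only if $G$ is.

A cycle of $G'$ either lies in one copy of $F_0-uv$, or contains an edge $vb$
together with a path from $v$ to $u$ in the corresponding copy. Such a path has
length at least $g-1$. So $G'$ has girth at least $g$.

Let $A$ be obtained from $F_0$ by gluing a triangle $uvb$ on the edge $uv$. The
members of $\mathcal H$ have at least five vertices, so $A$ is
$\mathcal H$-minor-free by Lemma~\ref{glue}. Finally, $G'$ is a subgraph of the graph
obtained by gluing a copy of $A$, along its edge $ub$, on each edge of $G$. A second
use of Lemma~\ref{glue} shows that $G'\in\mathcal C$.\hfill$\Box$

\medskip\noindent
Proof of Corollary~\ref{cor}.
\begin{enumerate}
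\item For $t\ge5$, the graph $K_t$ is 4-connected and non-planar, so
Theorem~\ref{main} applies.
\item We have $t_0\ge7$. Adding a universal vertex shows that $h(t+1)\ge h(t)+1$.
Thus $h(t_0)>t_0-1$ implies $h(t)>t-1$ for all $t\ge t_0$, and we use the first item.
\item There are triangle-free graphs of treewidth at most $w$ with chromatic number
$\lceil(w+3)/2\rceil$~\cite{DK2}. For $w=t-2$, they are $K_t$-minor-free and have
chromatic number $\lfloor t/2\rfloor+1$. We apply Theorem~\ref{main} with $g=4$.
\item For $n\ge s\ge4$, the graph $K_{s,n}$ is 4-connected and non-planar, and it is
not a minor of $K_{s+n-1}$. This gives the hardness. Kostochka~\cite{Kos} proved that,
for $n$ large in terms of $s$, every graph with chromatic number at least $s+n$ has
a $K_{s,n}$ minor. This gives the trivial range.\hfill$\Box$
\end{enumerate}

\section{NP-completeness for excluded odd minors}
\label{sodd}

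A graph has an \emph{odd $K_t$ minor} if it contains $t$ disjoint trees whose
vertices can be colored black and white so that every tree is properly colored and
every two trees are joined by a monochromatic edge. The vertex sets of these trees
form a $K_t$-model.

Let us prove Theorem~\ref{odd}. Planar graphs have no odd $K_t$ minor, which settles
the case $k=3$. For $k\ge4$, the hypothesis provides a $k$-obstruction $F$ with no
odd $K_{t-3}$ minor. Choose any path $xzy$ in $F$. By Lemma~\ref{red}, it suffices to
show that $G_\varphi(F)$ has no odd $K_t$ minor.

Suppose that it has one. The $t$ trees give a $K_t$-model in the graph obtained by
gluing the copies of $F+xy$ on $P_\varphi$. Since $P_\varphi$ is planar,
Lemma~\ref{glue} places $t-3$ of the trees in the interior of one copy. This
interior induces $F-\{x,y,z\}$, so $F$ has an odd $K_{t-3}$ minor, a contradiction.

For the last assertion, apply the theorem of~\cite{KSSW} with $\varepsilon/2$ and
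$t-3$. When $t$ is large, we have
$(\frac32-\frac\varepsilon2)(t-3)>(\frac32-\varepsilon)t$, so the hypothesis holds
for every $k\le(\frac32-\varepsilon)t$.\hfill$\Box$

\medskip
For each $k$, this argument leaves up to three values of $t$ undecided. We do not
know whether the loss can be avoided.

\section{NP-completeness for excluded subdivisions}
\label{stop}

Theorem~\ref{top} is easier. The class contains all subcubic graphs of large girth,
planar or not, and so equality gadgets suffice.

Assume that the problem is not trivial. Then there is a $k$-obstruction $F$ of girth
at least $g$ with no subdivision of $K_t$. Choose an edge $uv$ of $F$. We reduce from
the $k$-colorability of an arbitrary graph $G$ without isolated vertices. Replace
each vertex of degree $d$ by a path on $d$ vertices, each of which receives one of
the $d$ original edges. The resulting graph $G^*$ is subcubic, and the original edges
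form a matching in it. We obtain $G'$ by replacing each edge $ab$ of these paths by a
copy of $F-uv$, with $u=a$ and $v=b$. The copies force all the vertices of a path to
share a color, so $G'$ is $k$-colorable if and only if $G$ is. A cycle of $G'$ that
is not inside one copy must traverse some copy from $u$ to $v$ and use at least one
more edge. Hence $G'$ has girth at least $g$.

Suppose that $G'$ contains a subdivision $T$ of $K_t$. We use two properties of $T$:
every cycle has at least three branch vertices, and no two branch vertices are
separated by two other vertices.
\begin{itemize}
\item Suppose that a copy of $F-uv$ has a branch vertex other than $u$ and $v$. Then
it contains all the branch vertices. The edges of $T$ outside this copy form at most
one path from $u$ to $v$. Replacing this path by the edge $uv$ gives a subdivision of
$K_t$ in $F$.
\item Otherwise, the edges of $T$ inside each copy form at most one path from $u$ to
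$v$. Replacing these paths by edges gives a subdivision of $K_t$ in the subcubic
graph $G^*$.
\end{itemize}
Both outcomes are impossible, so the reduction is correct. The last assertion of
Theorem~\ref{top} follows from the counterexamples of Catlin~\cite{Cat}.\hfill$\Box$

\section{A polynomial case with a 3-connected excluded minor}
\label{sk33}

We finally prove Claim~\ref{k33}. The problem is not trivial, because of $K_5$. The
algorithm uses the fact that a 3-connected $K_{3,3}$-minor-free graph is planar or
is $K_5$~\cite{Hal}.

Blocks can be treated separately. A block without a 2-cut is planar or $K_5$, and it
is 4-colorable exactly in the first case. So let $G$ be 2-connected with a 2-cut.
Choose a 2-cut $\{a,b\}$ and a component $C$ of $G-\{a,b\}$ with $|C|$ minimum. The
graph $A=G[C\cup\{a,b\}]+ab$ is a minor of $G$. It has no 2-cut, since such a cut
would be a 2-cut of $G$ with a smaller component. Thus $A$ is planar or is $K_5$.
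\begin{itemize}
\item If $A$ is planar, then both $A$ and the graph obtained from it by contracting
$ab$ are 4-colorable. So every 4-coloring of $G-C$ extends to $G$, and we delete $C$.
\item If $A=K_5$, then a 4-coloring of $G-C$ extends to $G$ exactly when $a$ and $b$
have the same color. We answer no if $ab$ is an edge of $G$. Otherwise, we delete $C$
and identify $a$ with $b$.
\end{itemize}
Each step that does not answer produces an equivalent minor of $G$ with fewer
vertices, so the algorithm is polynomial.\hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{AH} K. Appel and W. Haken. Every planar map is four colorable, Parts I and II
(Part II with J. Koch). \emph{Illinois J. Math.} 21 (1977), 429--567.

\bibitem{Cat} P. A. Catlin. Haj\'os' graph-coloring conjecture: variations and
counterexamples. \emph{J. Combin. Theory Ser. B} 26 (1979), 268--274.

\bibitem{DJPSY} E. Dahlhaus, D. S. Johnson, C. H. Papadimitriou, P. D. Seymour, and
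M. Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.} 23 (1994),
864--894.

\bibitem{DP} M. Delcourt and L. Postle. Reducing linear Hadwiger's conjecture to
coloring small graphs. \emph{J. Amer. Math. Soc.} 38 (2025).

\bibitem{Dir} G. A. Dirac. Trennende Knotenpunktmengen und Reduzibilit\"at abstrakter
Graphen mit Anwendung auf das Vierfarbenproblem. \emph{J. Reine Angew. Math.} 204
(1960), 116--131.

\bibitem{DK} Z. Dvo\v{r}\'ak and K. Kawarabayashi. Additive non-approximability of
chromatic number in proper minor-closed classes. \emph{ICALP 2018}; arXiv:1707.03888.

\bibitem{DK2} Z. Dvo\v{r}\'ak and K. Kawarabayashi. Triangle-free graphs of tree-width
$t$ are $\lceil(t+3)/2\rceil$-colorable. arXiv:1706.00337.

\bibitem{DT} Z. Dvo\v{r}\'ak and R. Thomas. List-coloring apex-minor-free graphs.
arXiv:1401.1399.

\bibitem{EMOP} L. Esperet, M. Montassier, P. Ochem, and A. Pinlou. A complexity
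dichotomy for the coloring of sparse graphs. \emph{J. Graph Theory} 73 (2013), 85--102.

\bibitem{Lin} Every $K_{t+1}$-minor-free graph is $30t$-colourable. Preprint,
arXiv:2612.07294.

\bibitem{GJS} M. R. Garey, D. S. Johnson, and L. Stockmeyer. Some simplified
NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{Had} H. Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe.
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943), 133--142.

\bibitem{Haj} G. Haj\'os. \"Uber eine Konstruktion nicht $n$-f\"arbbarer Graphen.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg} 10 (1961), 116--117.

\bibitem{Hal} D. W. Hall. A note on primitive skew curves.
\emph{Bull. Amer. Math. Soc.} 49 (1943), 935--936.

\bibitem{KR} K. Kawarabayashi and B. Reed. Hadwiger's conjecture is decidable.
\emph{STOC 2009}, 445--454.

\bibitem{Koc} M. Kochol. Hypothetical complexity of the nowhere-zero 5-flow problem.
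\emph{J. Graph Theory} 28 (1998), 1--11.

\bibitem{Kos} A. V. Kostochka. On $K_{s,t}$ minors in $(s+t)$-chromatic graphs.
\emph{J. Graph Theory} 65 (2010), 343--350.

\bibitem{KST} J. Kratochv\'{\i}l, P. Savick\'y, and Zs. Tuza. One more occurrence of
variables makes satisfiability jump from trivial to NP-complete.
\emph{SIAM J. Comput.} 22 (1993), 203--210.

\bibitem{KSSW} M. K\"uhn, L. Sauermann, R. Steiner, and Y. Wigderson. Disproof of the
odd Hadwiger conjecture. Preprint, 2025.

\bibitem{LL} C.-H. Liu and J. Luo. Beyond halfway to Hadwiger's conjecture.
arXiv:2609.06867.

\bibitem{MO} M. Montassier and P. Ochem. Near-colorings: non-colorable graphs and
NP-completeness. \emph{Electron. J. Combin.} 22(1) (2015).

\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

\bibitem{RST} N. Robertson, P. D. Seymour, and R. Thomas. Hadwiger's conjecture for
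$K_6$-free graphs. \emph{Combinatorica} 13 (1993), 279--361.

\bibitem{Wag} K. Wagner. \"Uber eine Eigenschaft der ebenen Komplexe.
\emph{Math. Ann.} 114 (1937), 570--590.

\end{thebibliography}

\end{document}
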